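\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Swirl criteria for MHD-Boussinesq]{Swirl regularity criteria for the axially symmetric MHD-Boussinesq system: all weights, and the logarithmic exponent $1/4$ at the endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

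\begin{abstract}
We consider axially symmetric strong solutions of the 3D MHD-Boussinesq system with an azimuthal magnetic field, zero resistivity and zero thermal diffusivity. We prove that no blow-up occurs if $|ru^\theta|\le C|\ln r|^{-k}$ near the axis for some $k>1/4$. This is new even for the Navier-Stokes equations, where the best known exponent was $5/4$. We also extend the Prodi-Serrin criteria of Li and Pan on $u^\theta/r^s$ from $s\ge0$ to all $s>-1$; the logarithmic criterion belongs to the endpoint $s=-1$. The main idea is to estimate the vorticity only modulo errors that are small in a scale-invariant norm, and to do so at all sizes of the error simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the viscous, non-resistive and non-diffusive MHD-Boussinesq system in $\R^3$:
\begin{equation}\label{MB}
\left\{
\begin{aligned}
&\p_tu+u\cdot\na u+\na P-\Delta u=h\cdot\na h+\rho e_3,\\
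&\p_th+u\cdot\na h-h\cdot\na u=0,\\
&\p_t\rho+u\cdot\na\rho=0,\\
&\na\cdot u=\na\cdot h=0.
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the magnetic field $h$, the temperature fluctuation $\rho$ and the pressure $P$. The system describes a conducting fluid driven by the Lorentz force and by buoyancy. For $h=0$ and $\rho=0$ it reduces to the Navier-Stokes equations.

Let $(r,\theta,z)$ be cylindrical coordinates, with frame $e_r,e_\theta,e_z=e_3$. We study solutions of the form
\begin{equation}\label{sym}
u=b+u^\theta e_\theta,\qquad b=u^re_r+u^ze_z,\qquad h=h^\theta e_\theta,
\end{equation}
where $u^r,u^\theta,u^z,h^\theta$ and $\rho$ depend only on $(t,r,z)$. A strong solution on $[0,T_*)$ is one with $(u,h,\rho)\in C([0,T_*);H^m)$ and $u\in L^2_{\rm loc}([0,T_*);H^{m+1})$ for an integer $m\ge3$. See \cite{LarPei} for the local theory.

Each of the following conditions involves only the swirl $u^\theta$. The first is the main one.

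\begin{condition}\label{C1}
There is $r_*\in(0,1/100)$ such that
\[
|ru^\theta(t,r,z)|\le\frac{c_*}{|\ln r|^{1/4}\,\ln|\ln r|}\qquad\text{for }0<r\le r_*,\ z\in\R,\ 0\le t<T_*.
\]
Here $c_*\in(0,1)$ is an absolute constant, fixed in Section \ref{secZ}.
\end{condition}

\begin{condition}\label{C2}
For some $s>-1$, $\frac3{1+s}<p\le\infty$ and $0<q<\infty$ with $\frac3p+\frac2q\le1+s$,
\[
\int_0^{T_*}\Big\|\frac{u^\theta}{r^s}(t)\Big\|_{L^p}^q\,dt<\infty .
\]
\end{condition}

\begin{condition}\label{C3}
For some $s>-1$,
\[
\sup_{0\le t<T_*}\Big\|\frac{u^\theta}{r^s}(t)\Big\|_{L^{3/(1+s)}}<\ve_0,
\]
where $\ve_0>0$ is a small constant depending only on $s$ and $\|ru_0^\theta\|_{L^\infty}$.
\end{condition}

Our main result is the following.

\begin{theorem}\label{main}
Let $(u,h,\rho)$ be a strong solution of \eqref{MB} of the form \eqref{sym} on $[0,T_*)$, $T_*<\infty$, with $ru_0^\theta\in L^\infty$. It extends as a strong solution beyond $T_*$ if and only if one of Conditions \ref{C1}, \ref{C2}, \ref{C3} holds.
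\end{theorem}

Shrinking $r_*$ gives a criterion without a small constant.

\begin{corollary}\label{cor}
The solution extends beyond $T_*$ if $|ru^\theta|\le C|\ln r|^{-k}$ for all small $r$, uniformly in $z$ and $t<T_*$, with some $k>1/4$ and some $C<\infty$. In particular this holds for the axially symmetric Navier-Stokes equations.
\end{corollary}

For \eqref{MB}, Pan \cite{Pan} proved global regularity when $u^\theta=0$. Li and Pan \cite{LiPan} proved the sufficiency of Conditions \ref{C2} and \ref{C3} for $s\ge0$, and noted that their estimate fails for $-1<s<0$. Their proof also uses $ru_0^\theta\in L^\infty$. At $s=-1$, $p=q=\infty$, the norm in question is $\|ru^\theta\|_{L^\infty}$, which is bounded by the maximum principle. An unrestricted criterion at this endpoint would therefore settle the axially symmetric regularity problem.

The endpoint has been approached mostly for the Navier-Stokes equations. Chen, Fang and Zhang \cite{CFZ} treated $-1<s\le0$. Lei and Zhang \cite{LZ} obtained regularity from $|ru^\theta|\lesssim|\ln r|^{-k}$ with $k=2$, and Wei \cite{Wei} with $k=3/2$. Recently Palasek \cite{Pal} reached $k=5/4$, with a small constant, by means of a trace inequality for $\p_z(u^r/r)$; see also Zhou \cite{Zhou}. To our knowledge this is the best previous exponent. Palasek points out that the loss in Hardy's inequality stops this scheme at $k=1$, and that going below $1$ appears to need new ideas. Corollary \ref{cor} goes below this barrier.

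\begin{remark}
We do not reach $k=0$, that is, regularity whenever $\|ru^\theta\|_{L^\infty}$ is below an absolute constant, and we do not claim that $1/4$ is optimal. The only power of a logarithm that enters our threshold is the one in \eqref{trace}.
\end{remark}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $L^p_TX$ for $L^p(0,T;X)$, and $\|\cdot\|_{2,2}$ for the norm of $L^2_TL^2$. The letter $C$ denotes an absolute constant. The letter $C_0$ denotes a constant that may also depend on the initial data and on $T_*$, but never on $T<T_*$ or on the parameters $\delta,n,j$ below. Functions and vector fields are axially symmetric, and scalar equations are understood in the sense of distributions in $\{r>0\}$.

The proof under Condition \ref{C1} runs as follows. Put $\Gamma=ru^\theta$ and $\Omega=w^\theta/r$, where $w=\curl u$. Suppose that $|\Gamma|\le\ve$ across $\ell$ logarithmic scales. The energy method of \cite{CFZ,Wei,Pal} loses a factor $\ve\ell^{1/2}$ in the equation for $\p_z\Gamma/r^2$, and a factor $\ve\ell^2$ in the source $\p_z\Gamma^2/r^4$ of the equation for $\Omega$. We show that radial dilations change $\Gamma^2$ by only a negative power of $\ell$ in $L^\infty$, while reducing the second loss to $\ve(\ln\ell)^2$. The discarded source generates a part $\p_z\Phi/r^2$ of $\Omega$ with $\Phi$ uniformly small. This part may be large in $L^2$, but its velocity is a small multiple of $1/r$ and hardly moves $\Gamma$. We therefore measure $\Omega$ modulo such terms, at all sizes of $\Phi$, in the manner of the approximation functionals of interpolation theory \cite[Chapter 7]{BL}. The estimate closes when $\ve^2\ell^{1/2}(\ln\ell)^2$ is small.

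From earlier work we take the pair $(\Omega,\p_z\Gamma/r^2)$ \cite{CFZ}, the truncated Hardy inequality and the use of the energy away from the axis \cite{LZ,Wei}, the trace inequality \cite{Pal}, and the buoyancy corrector \cite{HR,Pan,LiPan}.

Section 2 contains the functional inequalities and the linear estimates. Theorem \ref{main} is proved in Section 3.

\section{Preliminaries}

Let $0<T<T_*$ and let $\delta>0$ be small. How small may depend on the data, $T_*$ and $r_*$, but not on $T$. Set
\[
\ell=\ln\frac1\delta,\qquad \chi=\frac r{r+\delta},\qquad V=1+\frac{\chi}{r^2},\qquad \lambda=\ell^6,\qquad \tau_n=\lambda^{-n}.
\]
We use the operators
\begin{gather*}
A=r^{-2}\p_z,\qquad \Delta_\pm=\Delta\pm\frac2r\p_r,\qquad \na^\perp f=\p_zf\,e_r-\p_rf\,e_z,\\
\cP_v=\p_t+v\cdot\na-\Delta_-,\qquad \cQ_v=\p_t+v\cdot\na-\Delta_+,
\end{gather*}
and the space $\cE=C([0,T];L^2)\cap L^2_TH^1$, with $\|f\|_\cE=\|f\|_{L^\infty_TL^2}+\|\na f\|_{2,2}$.

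For a vector field $W$, the quotients $W^r/r$ and $-W^\theta/r$ are components of $(e_\theta\cdot\na)W$. Hence
\begin{equation}\label{pt}
|W^i/r|\le|\na W|,\qquad|\na(W^i/r)|\le|\na^2W|,\qquad i\in\{r,\theta\}.
\end{equation}

We begin with two inequalities of Hardy type.

\begin{lemma}
Let $f\in H^1$. Then
\begin{equation}\label{hardy}
\int Vf^2\,dx\le C\ell^2\|f\|_{H^1}^2 .
\end{equation}
If $-1<s\le1$, $\frac3{1+s}\le p\le\infty$ and $\alpha=\frac12(1+s-\frac3p)$, then
\begin{equation}\label{HS}
\|r^{s-1}f^2\|_{p'}\le C_{s,p}\|f\|_2^{2\alpha}\|\na f\|_2^{2-2\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
For $r\le1$, the Cauchy-Schwarz inequality gives
\[
|f(r,z)|^2\le C(1+|\ln r|)\int_0^\infty(|\p_rf|^2+f^2)(r',z)\,r'dr'.
\]
Since $\int_0^1(1+|\ln r|)Vr\,dr\le C\ell^2$ and $V\le2$ for $r\ge1$, we get \eqref{hardy}. Estimate \eqref{HS} is the Sobolev-Hardy inequality \cite[Lemma 2.4]{CFZ}, with Lebesgue exponent $2p'$ and weight $r^{-(1-s)p'}$. Its hypotheses $0\le(1-s)p'<2$ and $(2-s)p'\le3$ hold in the stated range.
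\end{proof}

For a Schwartz function $f$ define $\cU f=v^r/r$, where $v=\curl(-\Delta)^{-1}(rfe_\theta)$. Following \cite{HR}, define also $\cL f=r^{-1}\p_r\Delta^{-1}f$. Then $\Delta_+\cL f=r^{-1}\p_rf$, and by \eqref{pt} the operator $\cL$ is bounded on $H^1$ and on $L^p$, $1<p<\infty$. It is known \cite[Lemma 2.1]{Wei} that
\begin{equation}\label{ell}
\|\na\cU f\|_2\le\|f\|_2,\qquad\|\na^2\cU f\|_2\le\|\p_zf\|_2 .
\end{equation}
Thus $\cU$ extends to a bounded map from $L^2$ to $\dot H^1\subset L^6$. By density, its defining formula remains valid whenever $f,rf\in L^2$.

\begin{lemma}
For $f\in H^1$,
\begin{gather}
\Big\|\frac{\na\cU f}{r+\delta}\Big\|_2\le C\ell^{1/2}\|\na f\|_2+\|f\|_2,\label{trace}\\
\|\na\cU\cL f\|_6\le C\|f\|_6,\qquad\|r^{-99/100}\na\cU\cL f\|_2\le C\|r^{-99/100}f\|_2.\label{CZ}
\end{gather}
\end{lemma}

\begin{proof}
Let $g=\cU f$. In \eqref{trace}, the region $r\ge1$ contributes at most $\|f\|_2$. By \eqref{pt} and \eqref{ell}, $\|\p_rg/r\|_2\le\|\na f\|_2$. For $\p_zg$ we use Palasek's trace inequality \cite{Pal},
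\[
\sup_{r>0}\|\p_zg(r,\cdot)\|_{L^2(\R)}\le C\|\Delta g\|_2 .
\]
It follows from Fourier inversion, the Cauchy-Schwarz inequality and the identity $\int_{\R^2}k^2(|\xi|^2+k^2)^{-2}d\xi=\pi$. As $\int_0^1(r+\delta)^{-2}r\,dr\le C\ell$, we obtain \eqref{trace}.

Next, $r\cL f\,e_\theta=-\curl(\Delta^{-1}f\,e_z)$. Hence $\cU\cL f=r^{-1}\p_r\p_z\Delta^{-2}f$, first for $\hat f\in C_c^\infty(\R^3\setminus\{0\})$ and then by density. By \eqref{pt}, $|\na\cU\cL f|\le|\na^4\Delta^{-2}f|$. Calder\'on-Zygmund operators are bounded on $L^6$, and on $L^2$ with an $A_2$ weight \cite[Chapter V]{Stein}. Since $r^a\in A_2(\R^3)$ for $|a|<2$, \eqref{CZ} follows.
\end{proof}

Let $\Pi$ be convolution in $z$ with a standard mollifier supported in $[-\delta^2,\delta^2]$. The next lemma says that $A\Phi$ induces a small velocity when $\Phi$ is small.

\begin{lemma}\label{BS}
Let $|\Phi|\le\chi$ and $rA\Phi\in L^2$. Then $\beta=\curl(-\Delta)^{-1}(r\,\Pi A\Phi\,e_\theta)$ satisfies
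\[
|\beta|\le C\ell\Big(1+\frac1{r+\delta}\Big),\qquad|\p_z\beta|\le C\delta^{-3}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the Biot-Savart kernel. An integration by parts in $z$ gives $\beta=\kappa*\phi$, where $\kappa=\p_z\Pi\mathcal K$ and $\phi=(\Phi/r)e_\theta$. We have $|\phi|\le(r+\delta)^{-1}$, and
\[
|\kappa(y)|\le C|y|^{-3}\quad\text{for }|y|\ge2\delta^2,\qquad\int_{|y|\le2\delta^2}|\kappa|\,dy\le C .
\]
The last bound is obtained by putting $\p_z$ on the mollifier.

Fix $x$ and let $R=r(x)+\delta$. For $|y|\le R/2$ we have $|\phi(x-y)|\le2/R$, so this region contributes at most
\[
CR^{-1}\ln(R/\delta^2)\le CR^{-1}(\ell+r).
\]
The integral of $1/r$ over any ball of radius $a$ is at most $Ca^2$. Hence the shell $2^{i-1}R\le|y|\le2^iR$ contributes at most $C2^{-i}/R$. Summing over $i\ge0$ proves the first estimate. The second follows from $\|\p_z\kappa\|_1\le C\delta^{-2}$.
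\end{proof}

The following lemma replaces \eqref{hardy} in the main term. It trades a small uniform error for a Hardy constant of order $\ln\ell$. For $a\ge1$ put $S_af(r,z)=a^{-2}f(ar,z)$.

\begin{lemma}\label{dil}
Let $f_0=0,f_1,f_2,\dots$ be functions of $(t,r,z)$ such that $|f_i-f_{i-1}|\le\frac\lambda2\tau_{i-1}\chi$ for $i\ge1$. Define
\begin{equation}\label{sharp}
f_n^\sharp=f_n-\sum_{i=1}^nS_{\lambda^{2(n+1-i)}}(f_i-f_{i-1}).
\end{equation}
Then $|f_n^\sharp-f_n|\le\tau_n\chi$. Moreover:
\begin{enumerate}
\item[(i)] If $\|\na Af_i\|_{2,2}\le2^iD$ for all $i$, then $\|r^{-1}Af_n^\sharp\|_{2,2}\le C2^nD\ln\ell$.
\item[(ii)] If $\|r^{-1}Af_i\|_{2,2}\le2^iD$ for all $i$, then $r^{-2}Af_n^\sharp=\na\cdot g_n$, where $\|g_n\|_{2,2}\le C2^nD\ln\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\chi(ar)\le a\chi(r)$, we have $S_a\chi\le\chi/a$. So the $i$-th term of the sum in \eqref{sharp} is at most $\frac\lambda2\lambda^{-(n+1-i)}\tau_n\chi$ in absolute value. This gives the first assertion.

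For $\psi=Af$ we have
\[
A(1-S_a)f=\psi(r,z)-\psi(ar,z).
\]
The measure $r^{-2}dx$ equals $2\pi\,d(\ln r)\,dz$, so it is invariant under radial dilations. Minkowski's inequality therefore gives
\[
\|r^{-1}A(1-S_a)f\|_2\le\ln a\,\|\p_r\psi\|_2 .
\]
In the same way, $r^{-2}A(1-S_a)f=\na\cdot g$, where
\[
g=-\frac{e_r}r\int_1^a\psi(a'r,z)\frac{da'}{a'},\qquad\|g\|_2\le\ln a\,\|\psi/r\|_2 .
\]
Apply these bounds to $f_n^\sharp=\sum_{i=1}^n(1-S_{\lambda^{2(n+1-i)}})(f_i-f_{i-1})$, and use $\sum_{i=1}^n(n+1-i)2^i\le C2^n$.
\end{proof}

We turn to the parabolic operators. A drift $v$ is called \emph{admissible} if $\na\cdot v=0$, $v^\theta=0$, $|v|\le2/\delta$, $\p_zv$ is bounded, and $U_v:=v^r/r$ satisfies $\na U_v\in L^2_TL^2$.

\begin{lemma}\label{en}
Let $v$ be bounded and divergence free. Let $f\in\cE$ solve $\cQ_vf=g_0+\na\cdot g$, with $g_0\in L^1_TL^2$ and $g\in L^2_TL^2$. Then
\begin{equation}\label{en1}
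\|f(t)\|_2^2+\int_0^t\|\na f\|_2^2\le\|f(0)\|_2^2+2\int_0^t\big(\|g_0f\|_1+\|g\|_2^2\big).
\end{equation}
In particular, $\|f\|_\cE\le C(\|f(0)\|_2+\|g_0\|_{L^1_TL^2}+\|g\|_{2,2})$.
\end{lemma}

\begin{proof}
Let $\zeta=r^2/(r^2+\eta^2)$, so that $|\na\zeta|^2\le-\frac12\Delta_-\zeta$. Smooth functions supported away from the axis are dense in $\{\phi\in H^1:\phi/r\in L^2\}$. We may therefore test with $\zeta f$, and we find
\begin{multline*}
\frac12\frac d{dt}\int\zeta f^2+\int\zeta|\na f|^2-\frac12\int f^2\Delta_-\zeta\\
=\frac12\int f^2v\cdot\na\zeta+\int\zeta g_0f-\int g\cdot(\zeta\na f+f\na\zeta).
\end{multline*}
The last term is at most $\frac12\int\zeta|\na f|^2+\int f^2|\na\zeta|^2+\|g\|_2^2$. Integrate in time and let $\eta\to0$. The term containing $v$ tends to zero by dominated convergence, because $|\na\zeta|\le1/r$ and $f^2/r$ is integrable by \eqref{HS}.
\end{proof}

The next estimate depends only logarithmically on the size of the drift.

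\begin{lemma}\label{bar}
Let $v$ be admissible, and suppose that
\begin{equation}\label{class}
\Theta/r\in L^\infty_TL^\infty,\qquad r^{-1}\p_t\Theta,\ r^{-1}\na\Theta\in L^2_TL^2 .
\end{equation}
If $\cP_v\Theta\le V$ and $\Theta(0)\le\chi$, then $\Theta\le C\ell^3\chi$.
\end{lemma}

\begin{proof}
The comparison principle is available for $\Theta$. Indeed, $|\Theta|$ is bounded by a multiple of $r$, and the coefficients are bounded on $\{r>\eta\}$, where we may let $\eta\to0$. A computation gives $\cP_v\chi\ge V-4\delta^{-2}$. Hence $\Theta\le\chi+4t\delta^{-2}$, and $\Theta$ is bounded above.

Let $\mu=c\ell^{-2}$ with a small absolute $c>0$, and set $\Psi=(e^{\mu(\Theta-1)}-1)_+$. This function is bounded, and it vanishes at $t=0$ and near the axis. By convexity,
\[
\cP_v\Psi\le\mu V(\Psi+1).
\]
Test with $\Psi\varphi^2$, where $\varphi=e^{-\delta|x-x_0|}$ and $x_0$ lies on the axis:
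\begin{multline}\label{wt}
\frac12\frac d{dt}\|\Psi\varphi\|_2^2+\|\na(\Psi\varphi)\|_2^2\\
\le\int\Psi^2\Big(|\na\varphi|^2+\varphi\,v\cdot\na\varphi+\frac2r\varphi\,\p_r\varphi\Big)+2\mu\int V(\Psi^2+1)\varphi^2 .
\end{multline}
Since $\p_r\varphi\le0$ and $|\na\varphi|=\delta\varphi$, the first integral is at most $3\|\Psi\varphi\|_2^2$. By \eqref{hardy} and the choice of $c$, the last term is at most $\|\Psi\varphi\|_{H^1}^2+\|\varphi\|_{H^1}^2$. Gronwall's inequality yields $\|\Psi\varphi\|_2^2\le C_0\delta^{-3}$, uniformly in $x_0$.

Extend $\Psi$ by zero to $t<0$. Consider a parabolic cylinder of radius $\delta/8$ ending at a point with $\delta/4\le r\le1$. On it, $|v|+2/r\le C/\delta$ and $V\le C/\delta^2$. After rescaling, Moser's local bound for subsolutions of equations with bounded coefficients \cite[Chapter VI]{Lie} gives, at that point,
\[
\Psi\le C+C\delta^{-3/2}\sup_{t,x_0}\|\Psi\varphi\|_2\le C_0\delta^{-3}.
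\]
Taking logarithms, $\Theta\le C\ell^3$ for $\delta/4\le r\le1$.

For $r\ge1$ we have $V\le2$, and we compare $\Theta$ with $C\ell^3+2t$. For $r\le\delta/4$ we have $\cP_vr=v^r+1/r\ge1/(2r)$ and $V\le2/(r\delta)$, and we compare $\Theta$ with $4C\ell^3r/\delta$. Together these bounds prove the lemma.
\end{proof}

\begin{lemma}\label{lin}
Let $v$ be admissible, $(\Theta_0/r)e_\theta\in H^2$, and $\sigma/r,\ \p_z\sigma/r\in L^2_TL^2$. Then the problem $\cP_v\Theta=\sigma$, $\Theta(0)=\Theta_0$, has a solution that satisfies \eqref{class}, $A\Theta\in\cE$, and
\begin{equation}\label{comm}
\cQ_vA\Theta=A\sigma-\na\cdot\Big(\frac\Theta r\na^\perp U_v\Big).
\end{equation}
If in addition $\Theta_0=0$ and $|\sigma|\le\tau V$ for a constant $\tau$, then
\begin{equation}\label{small}
|\Theta|\le C\ell^3\tau\chi,\qquad\|\na\Theta\|_{2,2}^2\le C\ell^3\tau\|\sigma\|_{L^1_TL^1}.
\end{equation}
\end{lemma}

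\begin{proof}
For $W=(\Theta/r)e_\theta$ the equation reads
\[
\p_tW-\Delta W+v\cdot\na W+v^rW/r=(\sigma/r)e_\theta .
\]
By \eqref{pt}, the lower-order terms define a bounded map from $H^1$ to $L^2$ on azimuthal fields. The same is true with $\p_zv$ in place of $v$. The $L^2$ theory of the heat equation, with difference quotients in $z$, gives a solution such that
\[
W,\ \p_zW\in C([0,T];H^1)\cap L^2_TH^2,\qquad\p_tW\in L^2_TL^2 .
\]
Integrating $\p_r|W|^2$ in $r$ and using \eqref{pt}, we also get
\[
|W|^2\le C\sup_z\|\na W(\cdot,z)\|_{L^2(\R^2)}^2\le C\|\na W\|_2\|\p_z\na W\|_2 .
\]
Thus \eqref{class} holds, and $A\Theta=\p_zW^\theta/r\in\cE$ by \eqref{pt}.

We have $A\Delta_-=\Delta_+A$. Since $\p_zv^z=-2U_v-r\p_rU_v$, we also have
\[
A(v\cdot\na\Theta)-v\cdot\na A\Theta=\frac{\p_zU_v\,\p_r\Theta-\p_rU_v\,\p_z\Theta}r=\na\cdot\Big(\frac\Theta r\na^\perp U_v\Big).
\]
This proves \eqref{comm}.

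The first bound in \eqref{small} is Lemma \ref{bar} for $\pm\Theta/\tau$. For the second, test with $\Theta\varphi^2$, where $\varphi=e^{-\eta|x|}$. As in \eqref{wt},
\[
\frac12\frac d{dt}\|\Theta\varphi\|_2^2+\|\na(\Theta\varphi)\|_2^2\le(\eta^2+2\eta/\delta)\|\Theta\varphi\|_2^2+\|\Theta\|_\infty\|\sigma\|_1 .
\]
Apply Gronwall's inequality and let $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the notation
\begin{gather*}
\Gamma=ru^\theta,\qquad H=\frac{h^\theta}r,\qquad\Omega=\frac{w^\theta}r,\qquad U=\frac{u^r}r=\cU\Omega,\\
M=\|\Gamma(0)\|_\infty,\qquad F=h\cdot\na h+\rho e_3=-Hh^\theta e_r+\rho e_3 .
\end{gather*}
By \eqref{MB}, $H$ and $\rho$ are transported by $b$, and
\begin{equation}\label{GO}
\cP_b\Gamma=0,\qquad\cQ_b\Omega=r^{-2}A\Gamma^2-\p_zH^2-r^{-1}\p_r\rho .
\end{equation}
The following bounds need none of the three conditions.

\begin{lemma}[Basic estimates]\label{basic}
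For $t<T_*$ we have $\|\Gamma(t)\|_\infty\le M$ and
\begin{gather}
\|(H,\rho)(t)\|_{L^2\cap L^\infty}+\|(u,h,F)(t)\|_2+\int_0^t\|\na u\|_2^2\le C_0,\label{energy}\\
\|r^{-99/100}\rho(t)\|_2\le C_0.\label{rhow}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $\Gamma$ is the maximum principle. Estimate \eqref{energy} follows from the transport equations and the energy identity, as in \cite[Lemma 3.1]{LiPan}; note that $|H(0)|\le|\na h_0|$.

For \eqref{rhow} we use an argument of Foias, Guillop\'e and Temam \cite{FGT}. Testing the momentum equation with $-\Delta u$ gives
\begin{equation}\label{ens}
\frac d{dt}\|\na u\|_2^2+\|\na^2u\|_2^2\le C\|u\|_\infty^2\|\na u\|_2^2+C_0 .
\end{equation}
Let $E=1+\|\na u\|_2^2$. Since $\|u\|_\infty^2\le C\|\na u\|_2\|\na^2u\|_2$, we get $E'+\frac12\|\na^2u\|_2^2\le C_0E^3$. Dividing by $E^2$ shows that $\int_0^{T_*}E^{-2}\|\na^2u\|_2^2\le C_0$. Hence
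\[
\int_0^{T_*}\|u\|_\infty\le C\int_0^{T_*}\big(E^{-2}\|\na^2u\|_2^2\big)^{1/4}E^{3/4}\le C_0 .
\]
So particles travel a distance at most $C_0$. Summing over the unit lattice cubes $Q$, we obtain
\[
\sum_Q\|\rho(t)\|_{L^\infty(Q)}^2\le C_0\sum_Q\|\rho_0\|_{L^\infty(Q)}^2\le C_0\|\rho_0\|_{H^2}^2 .
\]
As $\int_Qr^{-99/50}dx\le C$ for every $Q$, this gives \eqref{rhow}.
\end{proof}

\subsection{A reformulated system and its estimate under Conditions \ref{C2} and \ref{C3}}

Put $L=\Omega-\cL\rho$ and $J=A\Gamma=-w^r/r$. Both belong to $\cE$ for each $T<T_*$.

The field $B=\curl\Delta^{-1}(\rho b)$ is azimuthal, and $\na\Delta^{-1}\na\cdot(\rho b)=\rho b+\curl B$. Taking radial components gives
\[
-\p_t\cL\rho=\cL\na\cdot(\rho b)=\rho U-\p_z(B^\theta/r).
\]
With \eqref{GO} and the computation behind \eqref{comm}, we arrive at
\begin{equation}\label{LJ}
\left\{\begin{aligned}
\cQ_bL&=r^{-2}A\Gamma^2+R_0+\na\cdot R,\\
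\cQ_bJ&=-\na\cdot(u^\theta\na^\perp U),
\end{aligned}\right.
\end{equation}
where $R_0=\rho U$ and $R=-(H^2+B^\theta/r)e_z-b\,\cL\rho$. We have $\|B^\theta/r\|_2\le C\|\rho b\|_2$ and $\|b\cL\rho\|_2\le C\|b\|_6\|\rho\|_3$. By Lemma \ref{basic},
\begin{equation}\label{R}
\|R_0\|_{2,2}+\|R\|_{2,2}\le C_0 .
\end{equation}

\begin{lemma}\label{PS}
Under Condition \ref{C2} or Condition \ref{C3}, $\sup_{t<T_*}\|\na U(t)\|_2<\infty$.
\end{lemma}

\begin{proof}
Let $\eta>0$. We claim that there is $a\in L^1(0,T_*)$ such that
\begin{equation}\label{form}
\int\frac{|u^\theta|}rf^2\,dx\le\eta\|\na f\|_2^2+a(t)\|f\|_2^2\qquad(f\in H^1),
\end{equation}
provided, under Condition \ref{C3}, that $\ve_0$ is small in terms of $\eta,s,M$.

For $s\le1$ this follows from \eqref{HS} and the inequalities of H\"older and Young. Under Condition \ref{C2} we take for $a$ a multiple of $\|u^\theta/r^s\|_p^{1/\alpha}$, noting that $1/\alpha\le q$. Under Condition \ref{C3} we take $a=0$. The case $s>1$ reduces to $s=1$, because
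\[
|u^\theta|/r\le M^{\frac{s-1}{s+1}}|u^\theta/r^s|^{\frac2{1+s}} .
\]

Now $r^{-2}A\Gamma^2=2(u^\theta/r)J$. Splitting $U=\cU L+\cU\cL\rho$ and using \eqref{CZ}, \eqref{form} and \eqref{ell}, we find
\begin{align*}
\|u^\theta\na U\|_2^2&\le2M\int\frac{|u^\theta|}r|\na\cU L|^2\,dx+C\|u\|_3^2\|\rho\|_6^2\\
&\le2M\eta\|\na L\|_2^2+2Ma\|L\|_2^2+C_0\|u\|_{H^1}^2 .
\end{align*}
Apply \eqref{en1} to both equations in \eqref{LJ}, and use \eqref{form} for $f=L$ and $f=J$. If $(1+M)\eta$ is small enough, the gradient terms are absorbed. By \eqref{R},
\[
\|(L,J)(t)\|_2^2\le C_0+C_0\int_0^t(1+a)\|(L,J)\|_2^2 .
\]
Gronwall's inequality bounds $\|L\|_2$, and $\|\na U\|_2\le\|L\|_2+C_0$.
\end{proof}

\subsection{Approximation of the meridional velocity}\label{secv}

From here to the end of Section \ref{secZ} we assume Condition \ref{C1}. We also assume that $\delta$ is small and that $T<T_*$ satisfies
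\begin{equation}\label{boot}
\|u\|_{L^\infty_TL^\infty}\le\delta^{-1/2}.
\end{equation}
This bound will be improved in Section \ref{secu}. Set
\[
r_0=\delta^{1/100},\qquad\ve=\frac{4c_*}{\ell^{1/4}\ln\ell}.
\]
Condition \ref{C1} gives $|\Gamma|\le\ve$ for $r\le r_0$, and \eqref{boot} gives $|\Gamma|\le r\delta^{-1/2}\le\ve r/\delta$. Therefore
\begin{equation}\label{Gam}
|\Gamma|\le2\ve\chi\quad\text{for }r\le r_0,\qquad|\Gamma|\le C_0\chi\quad\text{everywhere}.
\end{equation}

We also need a crude bound on $L$. By \eqref{ens} and \eqref{energy}, $\|\na^2u\|_{2,2}\le C_0\delta^{-1/2}$. Moreover $r^{-2}A\Gamma^2=\p_z(u^\theta/r)^2$, and $\|u^\theta/r\|_4^2\le\|\na u\|_4^2\le C\|u\|_\infty\|\na^2u\|_2$. Lemma \ref{en} gives $\|L\|_\cE\le C_0/\delta$, and consequently
\begin{equation}\label{crude}
\|(1-\Pi)L\|_{2,2}\le\delta^2\|\p_zL\|_{2,2}\le C_0\delta .
\end{equation}

We can now define the quantity to be estimated. For $n\ge1$ let
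\[
\mathcal A_n=\big\{\Phi:\ |\Phi|\le\tau_n\chi,\ \ \|\p_z\Phi\|_{2,2}\le1,\ \ A\Phi\in\cE\big\},
\]
and put
\begin{equation}\label{Z}
X_n=\inf_{\Phi\in\mathcal A_n}\|L-A\Phi\|_\cE,\qquad Z=r_0^{-6}+\sup_{n\ge1}2^{-n}X_n .
\end{equation}
Since $0\in\mathcal A_n$, the number $Z$ is finite. Our aim is to prove $Z\le2r_0^{-6}$.

\begin{lemma}\label{drift}
For every $n\ge1$ there is an admissible drift $v_n$ such that $U_n:=v_n^r/r\in L^2_T\dot H^1$ and
\begin{gather}
|b-v_n|\le C\ell\tau_n\Big(1+\frac1{r+\delta}\Big)\le C\ell\tau_nV^{1/2},\label{v1}\\
\|\na U_n\|_{2,2}\le C_0r_0^2\,2^nZ,\qquad\Big\|\frac{\na U_n}{r+\delta}\Big\|_{2,2}\le C\ell^{1/2}2^nZ.\label{v2}
\end{gather}
\end{lemma}

\begin{proof}
As $X_n<2^nZ$, there is $\Phi\in\mathcal A_n$ such that $f=L-A\Phi$ satisfies $\|f\|_\cE\le2^nZ$. Both $A\Phi$ and $r^2A\Phi$ lie in $L^2_TL^2$, hence so does $rA\Phi$. Define
\[
v_n=b-\curl(-\Delta)^{-1}(r\,\Pi A\Phi\,e_\theta).
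\]
Lemma \ref{BS} gives \eqref{v1}. It also shows that $|v_n|\le2/\delta$ and that $\p_zv_n$ is bounded. Furthermore,
\begin{equation}\label{Un}
U_n=\cU\Pi f+\cU(1-\Pi)L+\cU\cL\rho .
\end{equation}

Since $f=w^\theta/r-\cL\rho-\p_z\Phi/r^2$, the energy bound gives $\|\mathbf 1_{r>r_0^2}f\|_{2,2}\le C_0r_0^{-4}$. By Poincar\'e's inequality on horizontal discs of radius $2r_0^2$,
\[
\|f\|_{2,2}\le Cr_0^2\|\na f\|_{2,2}+C\|\mathbf 1_{r>r_0^2}f\|_{2,2}\le C_0r_0^2\,2^nZ .
\]
The first estimate in \eqref{v2} now follows from \eqref{Un}, \eqref{ell} and \eqref{crude}.

For the second, we treat the three terms of \eqref{Un} in turn. By \eqref{trace}, the first contributes at most $C\ell^{1/2}2^nZ+\|f\|_{2,2}$. By \eqref{crude}, the second contributes at most $\delta^{-1}C_0\delta=C_0$. Since $(r+\delta)^{-1}\le r_0^{-1}r^{-99/100}$, the third contributes at most $C_0/r_0$, by \eqref{CZ} and \eqref{rhow}. For small $\delta$ the sum is at most $C\ell^{1/2}2^nZ$.
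\end{proof}

\subsection{Approximation of the circulation}

\begin{lemma}\label{circ}
For every $n\ge1$ there is a function $G_n$ with
\[
|\Gamma-G_n|\le\tau_n\chi,\qquad\|AG_n\|_\cE\le C\ve\ell^{1/2}2^nZ .
\]
\end{lemma}

\begin{proof}
Write $v=v_{n+1}$, $\tau=\tau_{n+1}$ and $\beta=b-v$. Let $G_n$ be the solution of $\cP_vG_n=0$, $G_n(0)=\Gamma(0)$, given by Lemma \ref{lin}. We have
\[
\cP_v\Gamma=-\beta\cdot\na\Gamma,\qquad\cP_v\Gamma^2=-2\Gamma\beta\cdot\na\Gamma-2|\na\Gamma|^2 .
\]
Consider $\Theta=\pm(\Gamma-G_n)+\tau\Gamma^2$, which satisfies \eqref{class}. Since $2\tau M\le1$, \eqref{v1} gives
\[
\cP_v\Theta\le2|\beta||\na\Gamma|-2\tau|\na\Gamma|^2\le\frac{|\beta|^2}{2\tau}\le C\ell^2\tau V .
\]
Also $\Theta(0)=\tau\Gamma(0)^2\le C_0\tau\chi$. Lemma \ref{bar} yields
\[
|\Gamma-G_n|\le C_0\ell^5\tau_{n+1}\chi\le\tau_n\chi .
\]

By \eqref{Gam}, it follows that $|G_n|/r\le3\ve/(r+\delta)$ for $r\le r_0$, and $|G_n|/r\le C_0/r_0$ for $r\ge r_0$. From \eqref{comm}, Lemma \ref{en} and \eqref{v2} we obtain
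\[
\|AG_n\|_\cE\le C_0+C\Big\|\frac{G_n}r\na U_{n+1}\Big\|_{2,2}\le C_0+(C\ve\ell^{1/2}+C_0r_0)2^nZ .
\]
This proves the lemma, because $\ve\ell^{1/2}\ge1$ for small $\delta$.
\end{proof}

\subsection{Decomposition of the swirl source}

Let $\Sigma=\mathbf 1_{r\le r_0}\Gamma^2$. The sharp cutoff is harmless, since $\Sigma$ is only ever differentiated in $z$.

\begin{lemma}\label{src}
There are functions $\Sigma_n^\sharp$ and vector fields $g_n$, $n\ge1$, such that
\begin{gather}
|\Sigma-\Sigma_n^\sharp|\le2\tau_n\chi,\qquad\|\Sigma/r^2\|_{L^1_TL^1}+\|\Sigma_n^\sharp/r^2\|_{L^1_TL^1}\le C_0,\label{s1}\\
r^{-2}A\Sigma_n^\sharp=\na\cdot g_n,\qquad\|g_n\|_{2,2}\le Cc_*^2\,2^nZ.\label{s2}
\end{gather}
Moreover, $f/r^3$ and $\p_zf/r^3$ belong to $L^2_TL^2$ for $f=\Sigma$ and for $f=\Sigma_n^\sharp$.
\end{lemma}

\begin{proof}
Put $G_0=0$. By Lemma \ref{circ} and \eqref{Gam}, Lemma \ref{dil}(i) applies to the sequence $(G_n)$. It gives
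\[
|\Gamma-G_n^\sharp|\le2\tau_n\chi,\qquad\|r^{-1}AG_n^\sharp\|_{2,2}\le C\ve\ell^{1/2}(\ln\ell)\,2^nZ .
\]
Let $\widetilde G_n=\operatorname{sgn}(G_n^\sharp)\,(|G_n^\sharp|-2\tau_n\chi)_+$. Since $\chi$ does not depend on $z$,
\[
|\widetilde G_n|\le|\Gamma|,\qquad|\Gamma-\widetilde G_n|\le4\tau_n\chi,\qquad|A\widetilde G_n|\le|AG_n^\sharp| .
\]

Set $\Sigma_0=0$ and $\Sigma_n=\mathbf 1_{r\le r_0}\widetilde G_n^2$ for $n\ge1$. By \eqref{Gam}, for all $n\ge0$ we have $0\le\Sigma_n\le\Sigma$ and
\[
|\Sigma-\Sigma_n|\le\tau_n\chi,\qquad\|r^{-1}A\Sigma_n\|_{2,2}\le C\ve^2\ell^{1/2}(\ln\ell)\,2^nZ .
\]
Now apply Lemma \ref{dil}(ii) to $(\Sigma_n)$. This gives the first bound in \eqref{s1}. It also gives \eqref{s2}, because
\[
\ve^2\ell^{1/2}(\ln\ell)^2=16c_*^2 .
\]

The second bound in \eqref{s1} follows from \eqref{sharp}, since $|\Sigma_i-\Sigma_{i-1}|\le\Sigma$, $\|\Sigma/r^2\|_1\le\|u\|_2^2$ and $\|r^{-2}S_af\|_1=a^{-2}\|r^{-2}f\|_1$.

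Finally,
\[
\frac{\Sigma_n}{r^3}\le\frac\Sigma{r^3}\le|u||\na u|,\qquad\frac{|\p_z\Sigma|}{r^3}\le2|u||J|,\qquad\frac{|\p_z\Sigma_n|}{r^3}\le2|u||AG_n^\sharp| .
\]
All the right-hand sides are in $L^2_TL^2$. Dilations preserve this property, so the last assertion follows.
\end{proof}

\subsection{$L^\infty_TL^2\cap L^2_TH^1$ estimate modulo small errors}\label{secZ}

\begin{lemma}\label{Zb}
If the absolute constant $c_*$ is small enough, then $Z\le2r_0^{-6}$.
\end{lemma}

\begin{proof}
Fix $j\ge1$. We construct a competitor for $X_j$. Let $N>j+1$ be large. By Lemmas \ref{lin} and \ref{src}, we can solve, with zero initial data,
\[
\cP_{v_n}\Phi_n=\frac{\Sigma_{n+1}^\sharp-\Sigma_n^\sharp}{r^2}\quad(j<n<N),\qquad\cP_b\Phi_N=\frac{\Sigma-\Sigma_N^\sharp}{r^2}.
\]
The source for $\Phi_n$ is bounded by $4\tau_nV$. Hence \eqref{small} and \eqref{s1} give
\begin{equation}\label{Phin}
|\Phi_n|\le C\ell^3\tau_n\chi,\qquad\|\na\Phi_n\|_{2,2}^2\le C_0\ell^3\tau_n\qquad(j<n\le N).
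\end{equation}
As $\tau_n=\ell^{-6n}$, the sum $\Phi=\sum_{n=j+1}^N\Phi_n$ belongs to $\mathcal A_j$ for small $\delta$.

Let $j<n<N$. By \eqref{Phin} and \eqref{v2},
\[
\Big\|\frac{\Phi_n}r\na U_n\Big\|_{2,2}\le C\ell^4\tau_n2^nZ .
\]
Then \eqref{comm}, \eqref{s2} and Lemma \ref{en} show that $\|A\Phi_n\|_\cE\le C2^nZ$. In terms of the true drift, \eqref{comm} reads
\begin{gather*}
\cQ_bA\Phi_n=r^{-2}A(\Sigma_{n+1}^\sharp-\Sigma_n^\sharp)+\na\cdot Y_n,\\
Y_n=(b-v_n)A\Phi_n-\frac{\Phi_n}r\na^\perp U_n .
\end{gather*}
By \eqref{v1} and \eqref{hardy}, $\|(b-v_n)A\Phi_n\|_{2,2}\le C_0\ell^2\tau_n\|A\Phi_n\|_\cE$. Therefore
\[
\sum_{j<n<N}\|Y_n\|_{2,2}\le C_0\ell^4Z\sum_{n\ge2}2^n\tau_n\le C_0\ell^{-8}Z .
\]

The last piece satisfies
\[
\cQ_bA\Phi_N=r^{-2}A(\Sigma-\Sigma_N^\sharp)+\na\cdot Y_N,\qquad Y_N=-\frac{\Phi_N}r\na^\perp U .
\]
Since $\|Y_N\|_{2,2}\le C\ell^3\tau_N\delta^{-1}\|\na U\|_{2,2}$, we may choose $N$ so that $\|Y_N\|_{2,2}\le1$.

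Subtract these equations from the first equation of \eqref{LJ}. The sources telescope, and we obtain
\[
\cQ_b(L-A\Phi)=R_0+\na\cdot\Big(R+\mathbf 1_{r>r_0}\frac{\Gamma^2}{r^4}e_z+g_{j+1}-\sum_{n=j+1}^NY_n\Big).
\]
Here $\|\mathbf 1_{r>r_0}\Gamma^2/r^4\|_{2,2}\le Mr_0^{-2}\|\na u\|_{2,2}\le C_0r_0^{-2}$. Lemma \ref{en}, \eqref{R} and \eqref{s2} give
\[
X_j\le\|L-A\Phi\|_\cE\le C_0r_0^{-2}+C_0\ell^{-8}Z+C_1c_*^2\,2^jZ,
\]
where $C_1$ is absolute and independent of $c_*$.

Fix $c_*$ so that $C_1c_*^2\le1/4$. For small $\delta$, the first two terms add up to at most $Z/4$. Thus $2^{-j}X_j\le Z/2$ for every $j$, and \eqref{Z} gives $Z\le r_0^{-6}+Z/2$. Since $Z$ is finite, the lemma follows.
\end{proof}

\subsection{$L^\infty_TL^\infty$ estimate of $u$}\label{secu}

To improve \eqref{boot} we need a bound on $u$ that is polynomial in the quantities controlled so far. The next lemma uses none of the three conditions. It is based on the classical joint estimate of $w^\theta$ and $(u^\theta)^2$; compare \cite{NP}.

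\begin{lemma}\label{poly}
Let $T<T_*$ and $K\ge1$. Suppose that $\widetilde U\in L^2_T\dot H^1$ satisfies
\[
|U-\widetilde U|\le1+\frac1{4r^2},\qquad\|\na\widetilde U\|_{2,2}\le K .
\]
Then $\|u\|_{L^\infty_TL^\infty}\le C_0K^8$.
\end{lemma}

\begin{proof}
Let $\xi=(u^\theta)^2$. The equations for $w^\theta$ and $u^\theta$ give
\begin{align*}
\frac12\frac d{dt}\|w^\theta\|_2^2+\|\na w^\theta\|_2^2+\Big\|\frac{w^\theta}r\Big\|_2^2&=\int\Big(U(w^\theta)^2-\frac\xi r\p_zw^\theta+F\cdot\curl(w^\theta e_\theta)\Big),\\
\frac14\frac d{dt}\|\xi\|_2^2+\frac34\|\na\xi\|_2^2+\Big\|\frac\xi r\Big\|_2^2&=-\int U\xi^2 .
\end{align*}
Put $f=(w^\theta,\xi)$ and $y=1+2\|w^\theta\|_2^2+\|\xi\|_2^2$. Adding the two identities and using Young's inequality,
\[
y'+\|\na f\|_2^2+\|f/r\|_2^2\le4\int|U||f|^2+C_0 .
\]
The contribution of $1/(4r^2)$ is absorbed by $\|f/r\|_2^2$. Moreover,
\[
\int|\widetilde U||f|^2\le C\|\na\widetilde U\|_2\|f\|_2^{3/2}\|\na f\|_2^{1/2}.
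\]
It follows that $y'\le C_0(1+\|\na\widetilde U\|_2)^{4/3}y$.

Since $\xi\le M|\na u|$, we have $\int_0^Ty\le C_0$. Integrating the inequality for $(y^{1/3})'$ and using H\"older's inequality,
\[
y(t)^{1/3}\le C_0+C_0\Big(\int_0^T(1+\|\na\widetilde U\|_2)^2\Big)^{2/3}\Big(\int_0^Ty\Big)^{1/3}\le C_0K^{4/3}.
\]
As $\|\na b\|_2=\|w^\theta\|_2$, we conclude that $D:=1+\|u\|_{L^\infty_TL^4}\le C_0K^2$.

Let $\mathbb P$ be the Leray projection. The operator $e^{t\Delta}\mathbb P\na\cdot$ maps $L^4$ to $L^\infty$ with norm at most $Ct^{-7/8}$. For $0<\eta\le1$, Duhamel's formula on $[\max(0,t-\eta),t]$ gives
\[
\|u(t)\|_\infty\le\|u_0\|_\infty+C\eta^{-3/8}D+C\eta^{1/8}D\|u\|_{L^\infty_TL^\infty}+C\|F\|_{L^\infty_TL^2}.
\]
Taking for $\eta$ a small multiple of $D^{-8}$ yields $\|u\|_{L^\infty_TL^\infty}\le C_0D^4$.
\end{proof}

\begin{lemma}\label{bdd}
Under any one of Conditions \ref{C1}, \ref{C2}, \ref{C3}, $\sup_{t<T_*}\|u(t)\|_\infty<\infty$.
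\end{lemma}

\begin{proof}
Under Condition \ref{C2} or \ref{C3}, combine Lemma \ref{PS} with Lemma \ref{poly} for $\widetilde U=U$.

Assume Condition \ref{C1}, and take $\delta$ small, with $\|u_0\|_\infty<\delta^{-1/2}$. Suppose that the continuous function $\|u(t)\|_\infty$ reaches the value $\delta^{-1/2}$, and let $T<T_*$ be the first such time. Then \eqref{boot} holds. By Lemmas \ref{drift} and \ref{Zb},
\[
|U-U_1|\le C\ell^{-5}\Big(\frac1r+\frac1{r^2}\Big)\le1+\frac1{4r^2},\qquad\|\na U_1\|_{2,2}\le C_0r_0^{-4}.
\]
Lemma \ref{poly} with $\widetilde U=U_1$ gives
\[
\delta^{-1/2}=\|u(T)\|_\infty\le C_0r_0^{-32}=C_0\delta^{-8/25}.
\]
This is false for small $\delta$, since $C_0$ depends on neither $\delta$ nor $T$. Hence $\|u(t)\|_\infty<\delta^{-1/2}$ on $[0,T_*)$.
\end{proof}

\subsection{Higher order norms and end of the proof}

Suppose that one of the three conditions holds. Lemma \ref{bdd} and \eqref{ens} give
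\begin{equation}\label{H1}
\na u\in L^\infty(0,T_*;L^2)\cap L^2(0,T_*;H^1).
\end{equation}
We now use the continuation result of Li and Pan \cite[Sections 3.3--3.6]{LiPan}: a strong solution of the form \eqref{sym} that satisfies \eqref{H1} stays bounded in $H^m$ on $[0,T_*)$. That part of their work uses only \eqref{H1} and \eqref{energy}. It derives $\na u\in L^1(0,T_*;L^\infty)$ from maximal regularity, bounds $\curl h$ and $\na\rho$ along trajectories, and concludes with the $H^m$ energy estimate. The local theory then extends the solution beyond $T_*$.

Conversely, if the solution extends, then $u$ is bounded on $[0,T_*]\times\R^3$. So $|ru^\theta|$ is bounded by a multiple of $r$, and Condition \ref{C1} holds with a small $r_*$. This proves Theorem \ref{main}. \qed

\end{document}
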